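\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}

\title[The Osserman-type inequality for CMC $1$ faces]
{A short proof of the Osserman-type inequality \\
 for CMC $1$ faces in de Sitter $3$-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\dS}{\mathbb{S}^3_1}
\DeclareMathOperator{\Ord}{Ord}
\DeclareMathOperator{\re}{Re}

\begin{document}

\begin{abstract}
We give a short proof of Fujimori's Osserman-type inequality for complete
CMC $1$ faces with elliptic ends in de Sitter $3$-space, including the
condition for equality. At a regular end, the ratio of two entries of the
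holomorphic null lift is a meromorphic function. Its local degree is both
the contribution of the end to the inequality and the number of sheets of
the end. The argument also applies to parabolic ends.
\end{abstract}

\maketitle

\section*{Introduction}

Osserman \cite{O} bounded from below the degree of the Gauss map of a
complete minimal surface in $\mathbb{R}^3$, and Jorge and Meeks \cite{JM}
showed that the bound is attained exactly when the ends are embedded.
Umehara and Yamada found analogues for surfaces of constant mean curvature
(CMC) $1$ in hyperbolic space $\mathbb{H}^3$ \cite{UY2} and for maxfaces in
Lorentz $3$-space \cite{UY3}. In de Sitter $3$-space $\dS$, Fujimori
\cite{F} introduced the spacelike CMC $1$ surfaces with singularities called
CMC $1$ faces. For a complete face $f:M\to\dS$ of finite type with $n$ ends,
all elliptic, he proved that the hyperbolic Gauss map $G$ satisfies
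\[
2\deg(G)\ge-\chi(M)+n,
\]
with equality if and only if all ends are regular and embedded. Fujimori,
Rossman, Umehara, Yamada and Yang \cite{FRUYY} extended this to all complete
faces, building on \cite{F} and adding an analysis of parabolic ends.

The proof in \cite{F} attaches to each end a CMC $1$ end in $\mathbb{H}^3$
and applies Bryant's results \cite{B} on its Hopf differential. It then uses
the series solutions of \cite[Lemma 5.3]{UY1}, which come in two cases, and
estimates the surface and its derivatives in a ball model in each case. This
reduces the theorem to \cite[Theorem 5.2]{UY1} and \cite[Lemma 3]{UY2}.

The proof given here needs none of these steps. Let $A$ and $C$ be the
entries of the first column of a suitable holomorphic null lift $F$, let
$h=A/C$, and let $\eta$ be the lower left entry of $dF\,F^{-1}$. Then
\[
\eta\,dh=-(dC/C)^2 .
\]
Completeness forces $C$ to grow like a negative power of the coordinate at a
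regular end. So if $h$ has local degree $m$ there, $\eta$ has a pole of order
$m+1$. The function $h$ is also the leading term of the horizontal coordinate
of $f$ in the half-space model, so the end has $m$ sheets. Counting the zeros
and poles of $\eta$ finishes the proof. Beyond textbook facts, we quote only
the local representation formula of Aiyama and Akutagawa \cite{AA} and
Huber's theorem \cite{H}, on which \cite{F} also rests.

Several ingredients have earlier sources. The formulas \eqref{eq:small} are
a version of Small's formula \cite{S}, and we derive them much as in
\cite{KUY}. The ratio of the entries of a column of $F$ occurs in the
correspondence of \cite{MUY} between null curves in $\C^3$ and in
$SL(2,\C)$. It is used in \cite[Lemma 6.1]{ACH} and \cite[Section 8]{AH} to
compute the multiplicity of certain ends in $\mathbb{H}^3$ at which $F$ is
meromorphic. Half-space coordinates are a standard tool for ends in
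$\mathbb{H}^3$ \cite{CHR}, as is projection along timelike lines for maximal
surfaces \cite{FLS}. A covering argument also concludes the embeddedness
proofs in \cite{UY1,F}, and the final count is that of \cite{O,JM}. What we
add is the use of $h$ to obtain the pole order and the number of sheets
together, directly from completeness.

Section \ref{sec:faces} fixes notation and derives the identities.
Sections \ref{sec:ends} and \ref{sec:emb} treat a single end, and Section
\ref{sec:main} proves the inequality (Theorem \ref{th:main}). The remaining
sections are not needed for that proof. In Section \ref{sec:par} we recover
the extension of \cite{FRUYY}, and in Section \ref{sec:ex} we compute two
examples.

\section{CMC $1$ faces and their lifts}\label{sec:faces}

We regard $\dS$ as the set of Hermitian $2\times2$ matrices of determinant
$-1$, with the metric induced by $\langle X,X\rangle=-\det X$. The maps
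$X\mapsto -X$ and $X\mapsto PXP^*$, $P\in SL(2,\C)$, are isometries. Put
\[
e_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
e_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
By \cite{AA}, a spacelike CMC $1$ immersion of an oriented surface is locally
of the form $Fe_3F^*$, where $F$ is a holomorphic map into $SL(2,\C)$ with
$\det(dF)=0$. Here the mean curvature refers to the oriented unit normal,
with the sign convention that makes $F$ holomorphic rather than
antiholomorphic.

\begin{definition}[\cite{F}]
Let $M$ be a connected oriented surface. A smooth map $f:M\to\dS$ is a
{\em CMC $1$ face} if it is a spacelike CMC $1$ immersion on an open dense
set $W$, the conformal class of the induced metric $ds^2$ on $W$ extends to a
$C^1$ conformal class of Riemannian metrics on $M$, and $df$ vanishes
nowhere. The points where $ds^2$ degenerates are {\em singular}.
\end{definition}

The next proposition is needed even to define elliptic ends. We include a
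condensed form of its proof in \cite{F}.

\begin{proposition}\label{pr:lift}
For a CMC $1$ face $f$, the conformal class makes $M$ a Riemann surface, and
$f=Fe_3F^*$ for a holomorphic map $F:\widetilde M\to SL(2,\C)$ on the
universal cover. The form $\alpha=dF\,F^{-1}$ is defined on $M$, vanishes
nowhere, and has trace and determinant zero.
\end{proposition}

\begin{proof}
Let $\alpha$ be the $(1,0)$-part of $df\,f^{-1}$ with respect to the
conformal class. It is $C^1$, and it has no zeros because
\begin{equation}\label{eq:df}
df=\alpha f+f\alpha^* .
\end{equation}
On $W$ it is locally $dF\,F^{-1}$ with $F$ as in \cite{AA}. So $d\alpha$,
$\operatorname{trace}\alpha$ and $\det\alpha$ vanish on $W$, and hence on
$M$. Local primitives of nonvanishing entries of $\alpha$ form a holomorphic
atlas in which $\alpha$ is holomorphic. Solve $dF=\alpha F$ on
$\widetilde M$. By \eqref{eq:df}, $F^{-1}f(F^{-1})^*$ is constant, and it
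equals $e_3$ for a suitable initial value.
\end{proof}

We call $F$ a {\em lift} of $f$, and write
\begin{equation}\label{eq:data}
F=\begin{pmatrix}A&B\\C&D\end{pmatrix},\quad
F^{-1}dF=\begin{pmatrix}g&-g^2\\1&-g\end{pmatrix}\omega,\quad
\alpha=\begin{pmatrix}G&-G^2\\1&-G\end{pmatrix}\eta .
\end{equation}
If a lower left entry vanishes identically, we set $g\equiv\infty$ or
$G\equiv\infty$ accordingly. The meromorphic function $G=dA/dC$ on $M$ is the
{\em hyperbolic Gauss map}, and
\[
ds^2=-\det(df)=(1-|g|^2)^2|\omega|^2 .
\]

\begin{remark}\label{rm:change}
Let $P\in SL(2,\C)$.
\begin{enumerate}
\item Replacing $F$ by $PF$ moves $f$ by an isometry and fixes $(g,\omega)$.
Both $G$ and $A/C$ undergo the M\"obius transformation $P$.
\item Replacing $F$ by $FP$ fixes $\alpha$, and $g$ undergoes the M\"obius
transformation $P^{-1}$. If $P\in SU(1,1)$, then $f$ is unchanged. If
$P=ie_1$, then $(f,g)$ becomes $(-f,1/g)$.
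\end{enumerate}
\end{remark}

\begin{lemma}\label{lm:id}
Suppose that $G$ is not constant. Then neither is $g$. Put $c=gC+D$ and
$h=A/C$. None of $c,A,C,\omega$ vanishes identically, and
\begin{gather}
c^2=\frac{dg}{dG},\qquad C=\frac{dc}{dg},\qquad A=\frac{d(Gc)}{dg},\qquad
\omega=\frac{dC}{c},\label{eq:small}\\
dh=-\frac{\omega}{C^2},\qquad
\eta\,dh=-\left(\frac{dC}{C}\right)^2.\label{eq:key}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{eq:data}, $F$ maps the line $(g:1)$ to the line $(G:1)$, and $dF$
annihilates $(g:1)$. Hence $G$ would be constant if $g$ were. Put $a=gA+B$.
Then $a=Gc$ and $Ac-Ca=1$, and \eqref{eq:data} gives
\[
dA=a\omega,\qquad dC=c\omega,\qquad da=A\,dg,\qquad dc=C\,dg .
\]
As $a,c,\omega$ are not identically zero, $A$ and $C$ are not constant.
Finally,
\[
dG=\frac{(Ac-Ca)\,dg}{c^2},\qquad dh=\frac{(Ca-Ac)\,\omega}{C^2},\qquad
\eta=D\,dC-C\,dD=c^2\omega ,
\]
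where we used $dD=-g\,dC$. All the formulas follow.
\end{proof}

\section{Elliptic ends}\label{sec:ends}

\begin{definition}[\cite{F}]
A CMC $1$ face is {\em complete} (resp.\ of {\em finite type}) if, outside
some compact set, $ds^2$ agrees with a Riemannian metric on $M$ that is
complete (resp.\ has finite total curvature).
\end{definition}

Huber's theorem \cite{H} says that a complete oriented Riemannian surface on
which the negative part of the curvature is integrable is conformally a
compact Riemann surface with finitely many points removed. At nonsingular
points of a face, the Gauss equation gives $K\ge1-H^2=0$. So the theorem
applies to every complete face, as observed in \cite{FRUYY}, and
\[
M=\overline M\setminus\{p_1,\dots,p_n\}
\]
with $\overline M$ a compact Riemann surface. The points $p_j$ are the
{\em ends}. Each has a punctured neighborhood $\Delta^*=\{0<|z|<1\}$ without
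singular points, in which every path to $0$ has infinite length.

\begin{definition}
An end is {\em elliptic} if some lift $F$ is multiplied on the right by
$\operatorname{diag}(e^{i\theta},e^{-i\theta})$, $\theta\in\mathbb{R}$, on
continuation around it. It is {\em regular} if $G$ is meromorphic there, and
{\em embedded} if $f$ embeds some punctured neighborhood of it.
\end{definition}

We say that a multivalued function $\varphi$, or the form $\varphi\,dz$,
{\em has order} $\lambda\in\mathbb{R}$ if $z^{-\lambda}\varphi$ extends
holomorphically to $0$ with a nonzero value. Having an order is preserved by
products, quotients, square roots, and differentiation of nonconstant
functions. If $\Ord\varphi\ne0$, then $\Ord d\varphi=\Ord\varphi-1$.

In the rest of this section, $z=0$ is a regular elliptic end of a complete
face with nonconstant $G$. We call a lift {\em normalized} if its monodromy
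around the end is diagonal and $g$ has positive order. This property is
preserved by $F\mapsto PF$.

\begin{lemma}\label{lm:norm}
One of $f$ and $-f$ has a normalized lift. For any normalized lift,
$c,A,C,\omega$ have orders, $\Ord\omega\le-1$, and $h$ is a nonconstant
meromorphic function near $0$.
\end{lemma}

\begin{proof}
Take a lift with diagonal monodromy. Since $|g|\neq1$ on $\Delta^*$, we may
assume $|g|<1$ by Remark \ref{rm:change}(2). Continuation around $0$
multiplies $g$ by $e^{-2i\theta}$. So $z^\nu g$ is single-valued and bounded
for some $\nu\ge0$, and hence holomorphic at $0$. Thus $g$ has an order,
which is nonnegative as $g$ is bounded. If it is zero, then $g$ is
single-valued, the monodromy is $\pm\mathrm{id}$, and $|g(0)|<1$ by the
maximum principle. A change of lift by an element of $SU(1,1)$ then makes
$g(0)=0$ and keeps the monodromy.

For a normalized lift, \eqref{eq:small} shows in turn that $c,C,A,\omega$
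have orders. Since $ds^2\le|\omega|^2$ near $0$ and a radius has infinite
length, $\Ord\omega\le-1$. The monodromy multiplies both $A$ and $C$ by
$e^{i\theta}$. So $h$ is single-valued and has an order, that is, it is
meromorphic. It is nonconstant by \eqref{eq:key}.
\end{proof}

\begin{proposition}\label{pr:end}
Suppose that $f$ has a normalized lift with $h(0)\ne\infty$, and put
$m=\Ord(h-h(0))\ge1$. Then:
\begin{enumerate}
\item $\eta$ has a pole of order $m+1$ at $0$.
\item The entries of $f$ satisfy $f_{22}\to+\infty$ and
$f_{12}/f_{22}=h+o(|z|^m)$ as $z\to0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\Ord dh=m-1$ and $\Ord\omega\le-1$, we have
\begin{equation}\label{eq:C}
C^{-2}=-dh/\omega=O(|z|^m).
\end{equation}
In particular $\Ord C<0$, so $dC/C$ has a simple pole. Now \eqref{eq:key}
gives $\Ord\eta=-2-(m-1)$, which is (1).

Next, $\Ord c>\Ord C$. This is clear if $\Ord c=0$, and otherwise
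$dc=C\,dg$ gives $\Ord c=\Ord C+\Ord g$. Hence $D/C=c/C-g\to0$, and
\[
f_{22}=|C|^2-|D|^2=|C|^2(1+o(1))\to+\infty .
\]
From $f_{12}=A\bar C-B\bar D$ and $AD-BC=1$ we obtain
\[
\frac{f_{12}}{f_{22}}-h=\frac{\bar D}{Cf_{22}}=o(|C|^{-2}),
\]
and (2) follows from \eqref{eq:C}.
\end{proof}

\section{Embeddedness of ends}\label{sec:emb}

The functions $w=X_{12}/X_{22}\in\C$ and $t=1/X_{22}>0$ are coordinates on
the part $\{X_{22}>0\}$ of $\dS$, in which the metric is
\[
\frac{|dw|^2-dt^2}{t^2}.
\]
Therefore $w$ is a local diffeomorphism on every spacelike surface. This is
why no estimate of derivatives is required below.

\begin{lemma}\label{lm:emb}
Let $f:\Delta^*\to\{X_{22}>0\}$ be a spacelike immersion along which
$w=w_0+\kappa z^m+o(|z|^m)$, where $\kappa\ne0$ and $m$ is a positive
integer. If $m=1$, the end is embedded. If $m>1$, then $f$ is not injective
on any punctured neighborhood of $0$.
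\end{lemma}

\begin{proof}
We may assume $w_0=0$. Take any $r$ so small that
$|w-\kappa z^m|\le|\kappa z^m|/2$ for $0<|z|\le r$, and put
\[
\varepsilon=|\kappa|r^m/2,\qquad
V=\{z\,;\,0<|z|<r,\ |w(z)|<\varepsilon\},\qquad
\Delta_\varepsilon^*=\{0<|w|<\varepsilon\}.
\]
We have $|w|\ge\varepsilon$ on $|z|=r$, and $w\to0$ exactly when $z\to0$. So
the local diffeomorphism $w:V\to\Delta^*_\varepsilon$ is proper, and hence a
covering. Every component of $V$ maps onto $\Delta^*_\varepsilon$ and thus
comes arbitrarily close to $z=0$. As $V$ contains a punctured disk about $0$,
it is connected. The maps $w$ and $\kappa z^m$ are homotopic in
$\C\setminus\{0\}$, so the image of $\pi_1(V)$ in
$\pi_1(\Delta^*_\varepsilon)=\mathbb{Z}$ is $m\mathbb{Z}$. The covering
therefore has $m$ sheets.

If $m=1$, then $f|_V$ is a graph over $\Delta^*_\varepsilon$, and so an
embedding. Conversely, suppose that $f|_V$ is injective. Then $t$ takes
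distinct values at the points of each fiber, and choosing the point with the
largest value gives a continuous section. A connected covering with a section
has one sheet, so $m=1$.
\end{proof}

\section{The inequality}\label{sec:main}

\begin{theorem}[Fujimori \cite{F}]\label{th:main}
Suppose that a complete CMC $1$ face $f:M\to\dS$ of finite type has exactly
$n$ ends, all of them elliptic. Then its hyperbolic Gauss map satisfies
\begin{equation}\label{eq:oss}
2\deg(G)\ge-\chi(M)+n ,
\end{equation}
where $\deg(G)=\infty$ if $G$ has an essential singularity. The two sides are
equal precisely when all ends are regular and embedded.
\end{theorem}

\begin{proof}
If some end is not regular, then $\deg(G)=\infty$ and the inequality is
strict. So let $G$ be meromorphic on $\overline M$.

Suppose first that $G$ is constant. After an isometry $G\equiv\infty$, so the
only nonzero entry of $\alpha$ is $\alpha_{12}$, which has no zeros. By
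\eqref{eq:df}, $f_{22}$ is constant and $df_{12}=f_{22}\alpha_{12}$. Hence
$ds^2=|df_{12}|^2$, and $f_{22}\ne0$ because $ds^2\not\equiv0$. Thus
$f_{12}:M\to\C$ is a local isometry from a complete surface, and so a
diffeomorphism. There is one end, it is regular and embedded, and both sides
of \eqref{eq:oss} are zero.

Now let $G$ be nonconstant. At each $p_j$ choose a normalized lift of $f$ or
$-f$, and let $h_j$ be its function $h$. These choices affect neither
$\alpha$ nor embeddedness. By Remark \ref{rm:change}(1), after one isometry
all the values $G(p_j)$ and $h_j(p_j)$ are finite. Let $m_j\ge1$ be the order
of $h_j-h_j(p_j)$ at $p_j$.

Since $\alpha$ is holomorphic and nowhere zero on $M$, \eqref{eq:data} shows
that $\eta$ is holomorphic on $M$ and vanishes exactly at the poles of $G$,
to twice their order. So $\eta$ has $2\deg(G)$ zeros in $M$. By Proposition
\ref{pr:end}(1) it has a pole of order $m_j+1$ at $p_j$. A meromorphic
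$1$-form on $\overline M$ has degree $-\chi(\overline M)=-\chi(M)-n$, and
therefore
\begin{equation}\label{eq:JM}
2\deg(G)=-\chi(M)+\sum_{j=1}^n m_j .
\end{equation}
This proves \eqref{eq:oss}, with equality if and only if every $m_j$ is $1$.
By Proposition \ref{pr:end}(2) and Lemma \ref{lm:emb}, $m_j=1$ if and only if
the end $p_j$ is embedded.
\end{proof}

\begin{remark}
The finite type hypothesis was not used. Also, regular ends are proper by
Proposition \ref{pr:end}(2), so ``embedded'' may be read as ``properly
embedded''.
\end{remark}

\section{Parabolic ends}\label{sec:par}

Ellipticity entered only through Lemma \ref{lm:norm} and Proposition
\ref{pr:end}. A small change in their proofs removes it.

\begin{theorem}[\cite{FRUYY}]
The conclusion of Theorem \ref{th:main} holds for every complete CMC $1$
face.
\end{theorem}

\begin{proof}
Let $G$ be nonconstant, and let $z=0$ be a regular end that is not elliptic.
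We may assume $|g|<1$. The monodromy of $F$ lies in $SU(1,1)$ and acts on $g$
by an isometry $\Phi$ of the Poincar\'e disk. Circles about $0$ become
arbitrarily short in the complete hyperbolic metric of $\Delta^*$. By the
Schwarz--Pick lemma, $\Phi$ moves some points by arbitrarily small distances.
So $\Phi$ is not hyperbolic, and must be parabolic.

Choose $P\in SL(2,\C)$ such that $P^{-1}$ takes the unit disk to the left
half-plane and conjugates $\Phi$ to a translation by $\pm2\pi i$. The
Hermitian form $P^*e_3P$ has determinant $-1$ and is negative exactly on the
lines $(\zeta:1)$ with $\re\zeta<0$, so it equals $e_1$. Replace $F$ by $FP$.
Lemma \ref{lm:id} still holds, as it uses only \eqref{eq:data}, and now
\[
f=Fe_1F^*,\qquad ds^2=(2\re g)^2|\omega|^2 .
\]
The function $e^g$ is single-valued and bounded on $\Delta^*$, with winding
number $\pm1$. Hence it has a simple zero at $0$. Taking it as the
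coordinate, we get $g=\log z$.

Since $dg=dz/z$ has an order, \eqref{eq:small} shows that $c,C,A,\omega$ have
orders. It also shows that $c,C,A$ change only by a common sign around $0$,
so $h$ is meromorphic. Completeness gives $\Ord\omega\le-1$, because
$r^\lambda\log r$ is integrable at $0$ for $\lambda>-1$. If $h(0)\ne\infty$,
then \eqref{eq:C} and Proposition \ref{pr:end}(1) follow as before. Moreover,
$c/C=(dC/C)/\omega$ is bounded, so
\[
\re(D/C)=\re(c/C)-\log|z|\to+\infty .
\]
As $f_{12}=B\bar C+A\bar D$ and $f_{22}=2|C|^2\re(D/C)$, we find
$f_{22}\to+\infty$ and
\[
\left|\frac{f_{12}}{f_{22}}-h\right|=\frac1{f_{22}}=o(|C|^{-2})=o(|z|^m).
\]
This is Proposition \ref{pr:end}(2). The proof of Theorem \ref{th:main} now
applies, with this $F$ in place of a normalized lift.
\end{proof}

\section{Examples}\label{sec:ex}

By Small's formula, an end can be specified by the pair $(G,g)$, and
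\eqref{eq:small} then gives $h$ by differentiation alone.

\begin{example}
On $\C\setminus\{0\}$ take $G=z$ and $g=z^\mu$, where $\mu>0$ and $\mu\ne1$.
Then
\[
\omega=\frac{1-\mu^2}{4\mu}\frac{dz}{z^{\mu+1}},\qquad
h=\frac{\mu+1}{\mu-1}\,z,\qquad
\eta=\frac{1-\mu^2}{4}\frac{dz}{z^2}.
\]
This is the catenoid of \cite{F}. We have $m=1$ at $0$, and likewise at
$\infty$, so \eqref{eq:JM} reads $2=0+1+1$.
\end{example}

\begin{example}
Near $z=0$ take $G=z^2+z^3$ and $g=z^2$. Then $c=(1+3z/2)^{-1/2}$, and
\[
C=-\frac{3}{8z}+O(1),\qquad \Ord\omega=-2,\qquad h=-\frac83z+O(z^2).
\]
The end is complete and embedded although $G$ is branched at $0$. Thus the
local degree of $G$ cannot replace that of $h$ in the count of sheets.
\end{example}

\end{document}
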